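\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{exam}{Example}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\bar e}
\newcommand{\un}[1]{\underline{#1}}
\newenvironment{pf}{\par\noindent{\it Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Network Equivalence with an Eavesdropper:\\
Short Proofs and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Dikaliotis, Yao, Ho, Effros and Kliewer that a
simultaneously maximizable degraded wiretap channel, if never tapped together
with another channel, can be exchanged for a confidential and a public bit pipe
without changing the secure rate region of the surrounding network. The theorem
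cannot be proved as stated, because it is false. We give an acyclic network,
with one noisy channel and an eavesdropper limited to one link, whose region
strictly shrinks under the exchange. One of the two inclusions in the theorem
does hold in full generality, and we give it a short proof: the noisy network
achieves every rate of the noiseless one. We prove the reverse inclusion, and
hence equivalence, when the intended receiver's output is a function of the
input or when no link downstream of the channel can be tapped.
\end{abstract}

\section{Introduction}

A message can be hidden from an eavesdropper by exploiting noise, as in Wyner's
wiretap channel~\cite{wyner}, or by exploiting the eavesdropper's inability to
tap every link of a noiseless network, as in the secure network coding of Cai
and Yeung~\cite{caiyeung}. When no secrecy is required, Koetter, Effros and
M\'edard~\cite{kem} showed that a noisy point-to-point channel inside a network
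is worth exactly as much as a bit pipe of the same capacity. The main theorem of
Dikaliotis, Yao, Ho, Effros and Kliewer~\cite[Theorem~3]{dyhek} (see
also~\cite{thesis}) is a secure analogue. In the notation of
Section~\ref{sec:model}, it asserts that
\begin{equation}\label{eq:claim}
\cR(\cN,A)=\cR(\cN_{\be}(R_c,R_p),A)
\end{equation}
whenever the channel $\be$ is either never tapped or tapped only on its own.
Jalali and Ho~\cite{jalali} use it to infer the same statement under strong
secrecy.

We do not prove~\eqref{eq:claim} at this level of generality, since
Theorem~\ref{thm:counter} refutes it. There a weakly symmetric channel of
capacity $1$ supports, with zero error and perfect secrecy, a rate vector for
which bit pipes would need total rate at least $\log(32/15)>1.09$. The example
also refutes the upper bound~\cite[Theorem~2]{dyhek} on which~\eqref{eq:claim}
rests, as well as the strong secrecy version. It uses only
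Definitions~\ref{dfn:sm} and~\ref{dfn:code} and can be read first.

We give short proofs of two statements that survive. Theorem~\ref{thm:lower} is
the inclusion $\supseteq$ in~\eqref{eq:claim} under the original hypothesis.
Theorem~\ref{thm:upper} is the inclusion $\subseteq$ under an additional one.
Both allow cycles, arbitrary demands, continuous alphabets, input constraints
and the cases $R_c=0$ and $R_p=0$, and both respect the key budgets
of~\cite{dyhek}. The proof of $\supseteq$ outlined in~\cite{dyhek} passes
through two auxiliary networks with extra receivers and a continuity theorem for
rate regions. Ours uses one random tree code and one application of Jensen's
inequality.

Several ingredients come from earlier work. Running many copies of a code, with
an outer code across them, is the stacking method of~\cite{kem}. Filling the
eavesdropper's channel with randomness is the principle
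behind~\cite{wyner,dyhek}, and the Jensen step adapts the resolvability proofs
of Hayashi~\cite{hayashi} and of Hou and Kramer~\cite{hou}. The upper bound
emulates the channel, as in~\cite{kem,dyhek}, but does so exactly, by a lemma of
Li and El~Gamal~\cite{sfrl}. The counterexample combines the violation of
Ingleton's inequality found by Mao and Hassibi~\cite{mao,mth} with the fact, due
to Hammer et al.~\cite{hammer}, that the inequality holds in the presence of
common information. Building a network around a prescribed list of entropies is
an idea of Chan and Grant~\cite{changrant}.

\section{Model and Preliminaries}\label{sec:model}

We use the model of~\cite{dyhek} and make its conventions on input constraints
and fractional rates explicit. Logarithms are binary. A network $\cN$ is a
finite directed multigraph whose edges operate independently and are of two
kinds.

A \emph{channel} is a memoryless degraded wiretap channel $p(y|x)p(z|y)$ of
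finite capacity on discrete or continuous (Polish) alphabets. The tail chooses
$X$, the head receives $Y$, and an eavesdropper on the edge receives $Z$. A
channel may carry a constraint $\sum_{t\le n}c(X_t)\le n\Gamma$ on each
transmitted block, where the cost $c\ge0$ vanishes on an idle symbol. Maxima
over input laws are then subject to $\mathbb{E}c(X)\le\Gamma$. In our
constructions a node idles rather than exceed its budget.

A \emph{pipe pair} $\mathcal{C}(r_c,r_p)$ consists of a confidential bit pipe of
rate $r_c$ and a public one of rate $r_p$, and has capacity $r_c+r_p$. A pipe of
rate $r$ delivers $\lfloor tr\rfloor$ bits in the first $t$ steps. An
eavesdropper on the edge sees only the public bits.

\begin{dfn}\label{dfn:sm}
A channel is \emph{simultaneously maximizable} if one input law $p^*$ maximizes
each of $I(X;Y)$, $I(X;Z)$ and $I(X;Y)-I(X;Z)=I(X;Y|Z)$. For such a channel
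$\be$, put
\[
R_p=\max I(X;Z),\qquad R_c=\max I(X;Y|Z),\qquad C=R_c+R_p=\max I(X;Y).
\]
The network $\cN_{\be}(r_c,r_p)$ is $\cN$ with $\mathcal{C}(r_c,r_p)$ in place
of $\be$.
\end{dfn}

Throughout, $\be$ is a simultaneously maximizable channel. An \emph{adversarial
set} $A$ is a family of sets of edges, and $Z^E$ denotes everything that an
eavesdropper on $E\in A$ observes.

\begin{dfn}\label{dfn:code}
In a \emph{code} of blocklength $n$ and rate vector $R$, each node $v$ holds a
message $W^{(v\to\cB)}$ with $\lceil 2^{nR^{(v\to\cB)}}\rceil$ values for each
nonempty set $\cB$ of other nodes. It also holds a key with
$\lfloor 2^{nC^{(v)}}\rfloor$ values, where $C^{(v)}$ is the total capacity of
its outgoing edges. Messages and keys are uniform and independent, and $W$ is
the list of all messages. A node's inputs at step $t$ are functions of its
messages, its key and what it received before step $t$. After step $n$, each
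node of $\cB$ estimates $W^{(v\to\cB)}$. The region $\cR(\cN,A)$ is the closure
of the set of $R$ such that, for all $\lambda,\varepsilon>0$, some code of rate
$R$ has all error probabilities below $\lambda$ and $I(W;Z^E)<n\varepsilon$ for
all $E\in A$.
\end{dfn}

The key budgets are the same in $\cN$ and in $\cN_{\be}(R_c,R_p)$. We will twice
analyze an ideal run of a code in place of the actual run, which the next lemma
justifies.

\begin{lemma}\label{lem:couple}
If $W$ takes at most $2^k$ values and $\Pr(V\ne V')\le q$, then
$|I(W;V|S)-I(W;V'|S)|\le 2+qk$ for any $S$.
\end{lemma}
\begin{pf}
Conditioning on the indicator of $V\neq V'$ changes each term by at most one
bit. Given $V=V'$ the two terms agree, and given $V\ne V'$ both lie in $[0,k]$.
\end{pf}

It is convenient to relax the notion of a code, so that nodes may share public
randomness and only the total load on each edge matters.

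\begin{dfn}\label{dfn:scheme}
For real $n>0$, an \emph{$(n,\varepsilon)$-scheme} of rate $R$ operates like a
code, with finitely many rounds in place of steps, subject to the following
conditions.
\begin{enumerate}
\item Messages and keys are independent and uniform on finite sets, and the key
of node $v$ has at most $2^{nC^{(v)}}$ values. All nodes know a \emph{seed} $S$
that is independent of messages, keys and noise.
\item Each channel is used a prescribed number of times in each round. It is
used at most $n$ times in all, at total cost at most $n\Gamma$.
\item In round $t$, a pipe pair $\mathcal{C}(r_c,r_p)$ carries a public symbol
$P_t$ and a confidential symbol $K_t$, where $\sum_tH(P_t|S)\le nr_p$ and
$\sum_tH(K_t|P_t,S)\le nr_c$.
\item Each estimate $\hat W$ of a message $W^{(v\to\cB)}$ satisfies
$I(W^{(v\to\cB)};\hat W)\ge n(R^{(v\to\cB)}-\varepsilon)$, and
$I(W;Z^E|S)\le n\varepsilon$ for all $E\in A$.
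\end{enumerate}
\end{dfn}

An $(n,\varepsilon)$-scheme is also a
$((1+\eta)n,\,\varepsilon+\eta\|R\|_\infty)$-scheme for every $\eta>0$, and $N$
independent copies of it form an $(Nn,\varepsilon)$-scheme. An underlined
variable lists the values of that variable in all copies. The following theorem
takes the place of the stacking theorems of~\cite{kem,dyhek}.

\begin{theorem}\label{thm:scheme}
$R\in\cR(\cN,A)$ if and only if for every $\varepsilon>0$ there is an
$(n,\varepsilon)$-scheme of rate $R$ for some $n$. In that case the schemes can
be taken to be codes of arbitrarily large blocklength $n$.
\end{theorem}
\begin{pf}
By Fano's inequality, a code whose rate is close enough to $R$ and whose error
probability and leakage rate are small enough is an $(n,\varepsilon)$-scheme of
rate $R$. It therefore suffices to fix $\gamma\in(0,1)$ and turn schemes into
arbitrarily long codes of rate $(1-\gamma)R$ with arbitrarily small error
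probability and leakage rate.

Take an $(n,\varepsilon)$-scheme with $\rho$ rounds, put
$B=\lceil\rho/\varepsilon\rceil$, and let $N\to\infty$. Run $B$ batches of $N$
copies, with independent keys and seeds. Map each message of the new code to
$BN$ messages of the scheme by its own uniformly random codebook. On average
over these codebooks, the copies are i.i.d.

Divide time into frames of $\lceil(1+\varepsilon)Nn\rceil$ steps, and let batch
$b$ perform round $t$ in frame $b+t$. Within a frame an edge serves each round
at most once, so a channel needs at most $Nn$ steps and idles for the rest. On a
pipe pair, compress a batch's $\un P_t$ given its seeds, and its $\un K_t$ given
its seeds and $\un P_t$. By condition~3 and the source coding theorem,
fixed-length descriptions with failure probability $o(1)$ fit in the frame. (On
a pipe of rate zero, the side information already determines the symbols.) For
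large $N$, the length $n'$ of the $B+\rho$ frames satisfies
\[
(1+\varepsilon)BNn\le n'\le(1+\varepsilon)^3BNn .
\]
By the first inequality, reducing a node's key modulo the number of values
needed gives the keys of all copies, up to total variation $o(1)$. So, with
probability $1-o(1)$, the actual run can be made to agree with an ideal run that
has exactly uniform keys and no compression failures.

In the ideal run, Shannon's random coding theorem lets every sink decode with
error probability $o(1)$, provided that
$(1+\varepsilon)^3(1-\gamma)r<r-\varepsilon$ for each positive entry $r$ of $R$.
This holds for small $\varepsilon$. Let $W'$ denote the new messages and $G$ the
codebooks. Apart from independent noise at idle steps, the eavesdropper sees a
function of $(\un Z^E,\un S)$, and
\[
I(W';\un Z^E|G,\un S)\le I(W',G;\un Z^E|\un S)\le I(\un W;\un Z^E|\un S)
\le BNn\varepsilon\le n'\varepsilon .
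\]
By Lemma~\ref{lem:couple}, the actual leakage given $(G,\un S)$ is at most
$n'\varepsilon+o(N)$. Markov's inequality now yields a value of $(G,\un S)$ for
which the sum of the error probabilities is $o(1)$ and every leakage is at most
$(|A|+2)(n'\varepsilon+o(N))$. Fixing this value gives a code, and $\varepsilon$
was arbitrarily small.
\end{pf}

The upper bound, and nothing else, uses the strong functional representation
lemma in its conditional form.

\begin{lemma}[{Li and El Gamal~\cite[Theorem~1 and the remarks after it]{sfrl}}]
\label{lem:sfrl}
Let $X,Y,U$ take values in Polish spaces, with $I=I(X;Y|U)<\infty$. Their joint
law can be realized with $Y$ a function of $(X,U,S)$, where $S$ is independent
of $(X,U)$ and
\[
I(X;S|Y,U)=H(Y|U,S)-I\le\log(I+1)+4 .
\]
\end{lemma}

When $I=0$ we simply generate $Y$ from $(U,S)$, so that $H(Y|U,S)=0$.

\section{Main Results}

Let $i$ and $j$ be the tail and head of $\be$. Theorem~\ref{thm:upper} gives two
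conditions under which the pipe pair is an upper bounding model. Each of them
prevents noise in the output at $j$ from affecting the input of a tapped edge.

\begin{theorem}\label{thm:upper}
Let $A$ be any adversarial set. Suppose that either
\begin{enumerate}
\item[(a)] the output $Y$ of $\be$ is a function of its input $X$, or
\item[(b)] no edge in $\bigcup_{E\in A}E$ leaves $j$ or a node reachable from
$j$.
\end{enumerate}
Then $\cR(\cN,A)\subseteq\cR(\cN_{\be}(R_c,R_p),A)$.
\end{theorem}
\begin{pf}
Let $R\in\cR(\cN,A)$. Take a code for $\cN$ that is an $(n,\varepsilon)$-scheme
of rate $R$, and let $X_t,Y_t,Z_t$ be its variables on $\be$. For an independent
uniform time $\theta$, the law of $X_\theta$ meets the cost constraint and
$\theta\to X_\theta\to(Y_\theta,Z_\theta)$ is a Markov chain. Hence
\begin{equation}\label{eq:sums}
\sum_tI(X_t;Z_t)\le nI(X_\theta;Z_\theta)\le nR_p,\qquad
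\sum_tI(X_t;Y_t|Z_t)\le nI(X_\theta;Y_\theta|Z_\theta)\le nR_c .
\end{equation}

Run $N$ copies of the code. By Lemma~\ref{lem:sfrl}, node $i$ can compute
$\un Z_t$ from $(\un X_t,S_t)$ and then $\un Y_t$ from
$(\un X_t,\un Z_t,S'_t)$, where the components of the seed
$S=(S_t,S_t')_{t\le n}$ are independent. It sends $\un Z_t$ on the public pipe
and $\un Y_t$ on the confidential pipe. Each round uses fresh seeds, so by
induction on $t$ the variables of the $N$ copies have exactly the joint law they
have in $\cN$. By~\eqref{eq:sums} and Lemma~\ref{lem:sfrl}, the two sums in
condition~3 are at most $NnR_p+O(\log N)$ and $NnR_c+O(\log N)$, and each is
zero if the corresponding rate is zero. So conditions 1--3 hold with length
$(1+\varepsilon)Nn$ for large $N$.

It remains to show that the seed is of little use to the eavesdropper. Fix
$E\in A$, and let $V$ be the observation on $E\setminus\{\be\}$. Put
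$\Omega=(\un W,V,\un X^n)$ if $\be\in E$, and $\Omega=(\un W,V)$ otherwise.
Under (a) the seed influences no input of the original code, and under (b) it
influences no input to an edge of $E$. In both cases $\Omega$ is independent of
$S$. If $\be\notin E$, this gives $I(\un W;V|S)=I(\un W;V)\le Nn\varepsilon$.

If $\be\in E$, the seeds $S'_t$ are independent of $(\Omega,S^n,\un Z^n)$, where
$S^n=(S_1,\dots,S_n)$, and can be dropped. Given $\Omega$, the pairs
$(S_t,\un Z_t)$ are independent, and the law of the $t$-th pair depends only on
$\un X_t$. The chain rule and Lemma~\ref{lem:sfrl} give
\begin{align*}
I(\un W;V,\un Z^n|S)&\le I(\un W;V,\un Z^n)+I(\Omega;S^n|\un Z^n)\\
&\le Nn\varepsilon+\sum_tI(\un X_t;S_t|\un Z_t)\le Nn\varepsilon+O(\log N).
\end{align*}
Since $\varepsilon$ is arbitrary, Theorem~\ref{thm:scheme} completes the proof.
\end{pf}

Theorem~\ref{thm:lower} shows that the pipe pair is a lower bounding model under
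exactly the hypothesis of~\cite[Theorem~3]{dyhek}. Node $i$ first spends the
capacity that the given code leaves unused on a hash of its key. After that, it
indexes each codeword by everything it has sent so far.

\begin{theorem}\label{thm:lower}
Suppose that $\be\in E\in A$ implies $E=\{\be\}$. Then
$\cR(\cN_{\be}(R_c,R_p),A)\subseteq\cR(\cN,A)$. If (a) or (b) of
Theorem~\ref{thm:upper} also holds, the two regions are equal.
\end{theorem}
\begin{pf}
Only the inclusion needs proof. If $C=0$, the pipes carry nothing and we let
$\be$ idle, so assume $C>0$. Let $R\in\cR(\cN_{\be}(R_c,R_p),A)$. By
Theorem~\ref{thm:scheme}, this network has a code of blocklength
$n\ge2/\varepsilon$ that is an $(n,\varepsilon)$-scheme of rate $R$. Let
$M_t=(K_t,P_t)$ be the bits on the two pipes at step $t$, write
$M^s=(M_1,\dots,M_s)$, and let $T\in\cT$ be the key of node $i$. Put
\[
h_0=nC-H(M^n)\ge0,\qquad h_t=H(M_t|M^{t-1})\quad(1\le t\le n).
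\]

\emph{Construction.} Run $N$ copies of the code, performing step $t$ in round
$t$, and add a round $0$ in which only $\be$ is used. Let $g$ be a uniformly
random function from $\cT^N$ to a set of size $\lceil2^{Nh_0}\rceil$, and put
\[
J_t=(g(\un T),\un M^t),\qquad N_t=\lceil N(h_t+2\varepsilon)/C\rceil
\qquad(0\le t\le n).
\]
For each $t$ and each possible value $u$ of $J_t$, draw an independent codeword
$x_t(u)$ of length $N_t$ with i.i.d.\ $p^*$ entries. The seed $S$ consists of
$g$ and these codewords. In round $t$, node $i$ sends $x_t(J_t)$ over $\be$, and
node $j$ decodes $J_t$ and passes $\un M_t$ to the original code. We give the
scheme length $(1+5\varepsilon/C)Nn$, which suffices for large $N$ because
$\sum_tN_t\le(1+4\varepsilon/C)Nn+n+1$.

\emph{Reliability.} In the ideal run, $j$ is handed the correct $J_t$ after each
round and the cost budget of $\be$ is ignored. The copies are then i.i.d.\ and
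independent of $S$. For $t\ge1$, at most $2^{N(h_t+\varepsilon)}$ values $m$
satisfy $p(m|\un M^{t-1})\ge2^{-N(h_t+\varepsilon)}$, and $\un M_t$ is one of
them with probability $1-o(1)$. For $t=0$ there are $\lceil2^{Nh_0}\rceil$
candidates. The candidates have independent codewords and
$N_tC\ge N(h_t+2\varepsilon)$, so by the random coding theorem $j$ finds $J_t$
with probability $1-o(1)$. By the law of large numbers, the cost budget is also
met with probability $1-o(1)$. Thus the actual and ideal runs agree with
probability $1-o(1)$, and by Lemma~\ref{lem:couple} it suffices to check
condition~4 in the ideal run. There the estimates, and the observations on every
$E\not\ni\be$, are those of $N$ copies of the original code. Only the case
$E=\{\be\}\in A$ remains.

\emph{Secrecy on $\be$.} Let $\mathbf Z=(\mathbf Z_0,\dots,\mathbf Z_n)$ be the
eavesdropper's outputs in rounds $0,\dots,n$. Let $\Lambda(x,\cdot)$ be the
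density of its output for an input word $x$, relative to its output law for an
i.i.d.\ $p^*$ word. This density exists for almost every $x$ because
$R_p<\infty$, and its mean over an i.i.d.\ $p^*$ word $x$ is $1$. Mutual
information is at most the average divergence from any fixed output law, so
\begin{equation}\label{eq:div}
I(\un W;\mathbf Z|S)\le\mathbb{E}\log\sum_{\tau,m^n}p(\tau,m^n|\un W)
\prod_{t=0}^n\Lambda\big(x_t(g(\tau),m^t),\mathbf Z_t\big),
\end{equation}
where $(\tau,m^n)$ ranges over the values of $(\un T,\un M^n)$.

Condition on $\un W$, $\un T$, $\un M^n$, the transmitted codewords and
$\mathbf Z$. Then $g$ is still uniform, and given $g$ the other codewords are
still independent with i.i.d.\ $p^*$ entries. Once the index $(g(\tau),m^t)$
differs from $J_t$ it does so in all later rounds, and the product of the
corresponding factors in~\eqref{eq:div} has mean $1$. The total weight of the
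pairs $(\tau,m^n)$ with $(g(\tau),m^s)=J_s$ has mean at most
\[
|\cT|^{-N}+2^{-Nh_0}p(\un M^s|\un W).
\]
Here the first term accounts for $\tau=\un T$, as the key is independent of the
messages, and the second for collisions of $g$. Writing
$\Lambda_s=\prod_{t\le s}\Lambda(x_t(J_t),\mathbf Z_t)$, Jensen's inequality
gives
\begin{equation}\label{eq:jensen}
I(\un W;\mathbf Z|S)\le\mathbb{E}\log\Big(1+\sum_{s=0}^n\Lambda_s|\cT|^{-N}
+\sum_{s=0}^n\Lambda_s2^{-Nh_0}p(\un M^s|\un W)\Big).
\end{equation}

Put $L_s=(h_0+H(M^s))/C=n-H(M^n|M^s)/C$. The pipes carry at most $(n-s)C+2$ bits
after step $s$, so $s-2/C\le L_s\le n$. By the law of large numbers, with
convergence in $L^1$,
\[
\tfrac1N\log p(\un M^s|\un W)\to-H(M^s|W),\qquad
\tfrac1N\log\Lambda_s\to\Big(L_s+\frac{2(s+1)\varepsilon}{C}\Big)R_p
\le L_sR_p+4n\varepsilon .
\]
The secrecy of the original code gives
$I(W;M^s)\le I(W;P^n)+H(K^s)\le n\varepsilon+sR_c$. Also $C^{(i)}\ge C$, so
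$\log|\cT|\ge nC-1$. Therefore
\begin{align*}
L_sR_p-\log|\cT|&\le1\le2n\varepsilon,\\
L_sR_p-h_0-H(M^s|W)&=I(W;M^s)-L_sR_c\le n\varepsilon+2\le2n\varepsilon .
\end{align*}
So for each of the $2n+3$ terms in~\eqref{eq:jensen}, $1/N$ times its logarithm
converges in $L^1$ to a constant that is at most $6n\varepsilon$. The logarithm
of the sum exceeds the largest of these logarithms by at most $\log(2n+3)$.
Hence $I(\un W;\mathbf Z|S)\le6Nn\varepsilon+o(N)$. Since $\varepsilon$ is
arbitrary, Theorem~\ref{thm:scheme} gives $R\in\cR(\cN,A)$.
\end{pf}

Every replacement made in~\cite[Example~1]{dyhek} satisfies (b), so those
replacements remain valid. Example~\ref{exam:counter} shows that equality can
fail when neither (a) nor (b) holds, even if every eavesdropping set is a single
edge.

\begin{exam}\label{exam:counter}
The network $\cN$ has sources $1,2,3$, relays $a,b$, and seven sinks. Its only
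noisy edge is $\be$, from node $1$ to node $2$. The input $X$ is one of the $20$
three-element subsets of $\{1,\dots,6\}$, the output $Y$ is a uniformly random
element of $X$, and $Z$ is $Y$ erased with probability $\frac12$. For every
input law,
\[
2I(X;Z)=I(X;Y)=H(Y)-\log3\le1,
\]
with equality for uniform $X$. So $\be$ is simultaneously maximizable, with
$R_c=R_p=\frac12$.

Every other edge carries one symbol per step without noise ($Z=Y=X$). The edges
$1\to3$, $2\to3$, $3\to a$ and $3\to b$ have alphabet sizes $20$, $6$, $15$ and
$15$. The remaining edges enter the sinks. They are listed below with their
alphabet sizes, where $v$ ranges over $\{a,b\}$.
\[
\begin{array}{c|lll|c}
\text{sink}&\multicolumn{3}{c|}{\text{incoming edges}}&\text{demand}\\\hline
v_1&\text{from }v\ (15)&\text{from }3\ (4)&\text{from }1\ (20)^*&W_1\\
v_2&\text{from }v\ (15)&\text{from }3\ (2)&\text{from }2\ (6)^*&W_2\\
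v_3&\text{from }v\ (15)&\text{from }1\ (20)&\text{from }2\ (6)&W_3\\
d&\text{from }a\ (15)&\text{from }b\ (15)&\text{from }3\ (60)^*&W_3,W_4
\end{array}
\]
Message $W_1$ originates at node $1$, $W_2$ at node $2$, and $W_3$ and $W_4$ at
node $3$. Their rates are $R_1,\dots,R_4$. The adversarial set $A$ consists of
the five singletons formed by the starred edges. It may also contain $\{\be\}$,
which makes no difference below. The example thus covers both alternatives in
the hypothesis of~\eqref{eq:claim}.
\end{exam}

\begin{theorem}\label{thm:counter}
In Example~\ref{exam:counter}, the vector $R^*$ with
$(R_1,R_2,R_3,R_4)=(\log20,\log6,1,\log60)$ and all other rates zero lies in
$\cR(\cN,A)$. Every vector in $\cR(\cN_{\be}(r_c,r_p),A)$ satisfies
\begin{equation}\label{eq:outer}
2R_1+2R_2+3R_3+R_4\le r_c+r_p+6+4\log15 .
\end{equation}
Consequently $R^*\notin\cR(\cN_{\be}(r_c,r_p),A)$ whenever
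$r_c+r_p<\log(32/15)$. Since $R_c+R_p=1$, equation~\eqref{eq:claim} is false.
\end{theorem}
\begin{pf}
\emph{A code for the noisy network.} Node $1$ draws a uniform triple $X$ from
its key and sends it over $\be$. Nodes $1$ and $2$ send $X$ and $Y$,
respectively, on their unstarred noiseless edges. Node $3$ writes
$X=\{Y,u_a,u_b\}$, with $u_a<u_b$ if the bit $W_3$ is $0$ and $u_a>u_b$
otherwise. It sends the unordered pair
\[
U_v=\{Y,u_v\},
\]
which has $15$ possible values, to relay $v$, and the relay forwards it. Node
$3$ also tells $v_1$ which of the four points outside $U_v$ belongs to $X$, and
tells $v_2$ which of the two points of $U_v$ is $Y$. Number the $20$ triples,
the $6$ points and the $60$ possible values of $(X,Y)$. The starred edges
leaving nodes $1$, $2$ and $3$ carry, respectively,
\[
W_1+X \bmod 20,\qquad W_2+Y\bmod 6,\qquad W_4+(X,Y)\bmod 60 .
\]

Sink $v_1$ learns $X$ and hence $W_1$. Sink $v_2$ learns $Y$ and hence $W_2$.
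Sink $v_3$ finds $u_a$ and $u_b$, and hence $W_3$, from $(X,Y,U_v)$. Sink $d$
computes $X=U_a\cup U_b$ and $\{Y\}=U_a\cap U_b$, and hence $W_3$ and $W_4$.
Each of the pads $X$, $Y$ and $(X,Y)$ is uniform, and $(X,Y,Z)$ is independent
of the messages. So the observation on any one starred edge, or on $\be$, is
independent of the messages.

In $n$ steps, the key of node $1$ has $(2\cdot20^5)^n$ values and so supplies
$n$ independent uniform triples. The longest path has four edges, so $n-3$
instances of this code can be completed. Hence $R^*\in\cR(\cN,A)$.

\emph{The bound for the noiseless network.} Consider any code of blocklength $n$
for $\cN_{\be}(r_c,r_p)$, with error probabilities below $\lambda$ and leakage
below $n\varepsilon$. Write $\lesssim$ for an inequality that holds up to an
additive term $n\delta$, where $\delta\to0$ as $\lambda,\varepsilon\to0$,
uniformly in $n$. Let $M$ be all the bits sent through the pipe pair, and let
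$U_v$ now be the whole sequence sent on $3\to v$. Let $\Omega_1$ consist of the
messages and key of node $1$, and let $\Omega_2$ consist of $M$ and the messages
and key of node $2$.

Then $M$ is a function of $\Omega_1$ and also of $\Omega_2$, and $\Omega_1$ and
$\Omega_2$ are independent given $M$. Hence
\begin{align}
I(\Omega_1;U_v)+I(\Omega_2;U_v)
&=2I(M;U_v)+I(\Omega_1;U_v|M)+I(\Omega_2;U_v|M)\notag\\
&\le 2I(M;U_v)+I(\Omega_1,\Omega_2;U_v|M)\notag\\
&=I(M;U_v)+I(\Omega_1,\Omega_2;U_v).\label{eq:common}
\end{align}

Any keys and messages held by relays and sinks are independent of everything at
nodes $1,2,3$. When applying Fano's inequality at a sink, we may therefore
replace what it receives from relay $v$ by $U_v$. Let $F$ and $G$ be the
sequences that $v_1$ receives from nodes $1$ and $3$. Since $F$ is tapped and is
a function of $\Omega_1$, the argument behind Shannon's bound on key
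size~\cite{shannon} gives
\begin{equation}\label{eq:s1}
nR_1\lesssim I(W_1;F)+I(W_1;U_v,G|F)\lesssim I(\Omega_1;U_v,G)
\le I(\Omega_1;U_v)+2n .
\end{equation}
The same argument at $v_2$ gives
\begin{equation}\label{eq:s2}
nR_2\lesssim I(\Omega_2;U_v)+n .
\end{equation}
What $v_3$ receives from nodes $1$ and $2$ is a function of
$(\Omega_1,\Omega_2)$, which is independent of $W_3$. So
\begin{equation}\label{eq:s3}
nR_3\lesssim H(U_v|\Omega_1,\Omega_2)\le n\log15-I(\Omega_1,\Omega_2;U_v).
\end{equation}
The starred edge into $d$ reveals less than $n\varepsilon$ bits about
$(W_3,W_4)$. So
\begin{equation}\label{eq:s4}
n(R_3+R_4)\lesssim H(U_a,U_b)\le2n\log15-I(U_a;U_b).
\end{equation}

Adding \eqref{eq:s1}--\eqref{eq:s3} and using~\eqref{eq:common}, we obtain
$n(R_1+R_2+R_3)\lesssim I(M;U_v)+n(3+\log15)$. Summing this over $v\in\{a,b\}$
and adding~\eqref{eq:s4} gives
\[
n(2R_1+2R_2+3R_3+R_4)\lesssim I(M;U_a)+I(M;U_b)-I(U_a;U_b)+n(6+4\log15).
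\]
Finally,
\[
I(M;U_a)+I(M;U_b)-I(U_a;U_b)=I(M;U_a,U_b)-I(U_a;U_b|M)\le H(M)\le n(r_c+r_p).
\]
Letting $\lambda,\varepsilon\to0$ and taking the closure
proves~\eqref{eq:outer}. At $R^*$, inequality~\eqref{eq:outer} reads
\[
r_c+r_p\ge\log\frac{20^2\cdot6^2\cdot2^3\cdot60}{2^6\cdot15^4}
=\log\frac{32}{15},
\]
which gives the last assertion.
\end{pf}

The proof of~\eqref{eq:outer} is unchanged if every other edge, of alphabet size
$q$, is also replaced by its model $\mathcal{C}(0,\log q)$. So equivalence fails
as well when all channels are replaced at once.

To see why the example works, note that the variables of the noisy code violate
Ingleton's inequality:
\[
I(X;Y)=1>\log\tfrac{15}{8}=I(X;Y|U_a)+I(X;Y|U_b)+I(U_a;U_b).
\]
Their entropies are those of the example in the symmetric group $S_5$ given
in~\cite{mao,mth}. Over a bit pipe, all the dependence between nodes $1$ and $2$
lies in a variable $M$ that both of them know, and such common information
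forces Ingleton's inequality~\cite{hammer}. The one-time pads turn this
difference between entropies into a difference between message rates.

The example also locates the gap in the emulation argument outlined
for~\cite[Theorem~2]{dyhek}. Once the emulation codebook is fixed, the output at
node $2$ is a function of the transmitted index, so it has only about one bit of
entropy per step. The code above uses that output as a pad of $\log6$ bits. The
emulated code therefore leaks $W_2$ on an edge other than $\be$, even though the
index itself reveals nothing about the messages. Conditions (a) and (b) exclude
this effect. We do not know exactly which channels satisfy~\eqref{eq:claim} in
every network.

\end{document}
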